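\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\OO}{{\rm O}}
\newcommand{\dd}{{\rm d}}

\title{A Short Proof of the Fyodorov-Hiary-Keating Upper Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fyodorov, Hiary and Keating predicted the size and the right tail of the maximum of the Riemann zeta function on a typical short interval of the critical line. Arguin, Bourgade and Radziwi\l\l\ proved the corresponding upper bound: for all $y\geq 1$, the inequality
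$$
\max_{|h|\leq 1}|\zeta(\tfrac12+\ii t+\ii h)|>e^y\frac{\log T}{(\log\log T)^{3/4}}
$$
holds only for a proportion $\OO(ye^{-2y})$ of $t\in[T,2T]$. We give a short proof of their theorem. It needs no mollifier, no twisted fourth moment of $\zeta$, no lower barrier and no iteration. The only arithmetic results quoted are the approximate functional equation and Mertens' theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How large does the Riemann zeta function get on a randomly placed piece of the critical line of bounded length? An analogy with random matrices led Fyodorov, Hiary and Keating \cite{FHK,FK} to a very precise answer.

\begin{conjecture}[Fyodorov-Hiary-Keating]
Let $\tau$ be uniform on $[T,2T]$. As $T\to\infty$, the random variable
$$
\max_{0\leq h\leq 1}\log|\zeta(\tfrac12+\ii\tau+\ii h)|-\log\log T+\tfrac34\log\log\log T
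$$
converges in law. The limit exceeds $y$ with probability asymptotic to a positive multiple of $ye^{-2y}$ as $y\to\infty$.
\end{conjecture}

The upper bound predicted by the conjecture was established by Arguin, Bourgade and Radziwi\l\l\ \cite[Theorem 1]{ABR1}. The purpose of this paper is to give a simpler proof of their result, with the same uniformity.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, whenever $T\geq 3$ and $y\geq 1$,
$$
\frac1T\,{\rm meas}\Big\{t\in[T,2T]:\ \max_{|h|\leq 1}|\zeta(\tfrac12+\ii t+\ii h)|>e^y\frac{\log T}{(\log\log T)^{3/4}}\Big\}\leq Cye^{-2y}.
$$
\end{theorem}

The leading order of the maximum was found by Najnudel \cite{Naj} under the Riemann Hypothesis, and unconditionally by Arguin, Belius, Bourgade, Radziwi\l\l\ and Soundararajan \cite{ABBRS}. Harper \cite{Har} reached the exponent $\frac34$. For $y\leq\log\log T$ he obtained Theorem \ref{thm:main} with the bound $e^{-2y}(y+\log\log\log T)(\log\log\log T)^2$, using only mean values of Dirichlet polynomials. Atherfold \cite{Ath} recently adapted this method to Dirichlet $L$-functions and reduced the loss to the square of a triple logarithm. The sharp bound of \cite{ABR1}, which is complemented by lower bounds in \cite{ABR2}, comes from a recursive construction of upper and lower barriers. Each stage relies on a mollified form of the twisted fourth moment of Hughes and Young \cite{HY}. The recursion was adapted to large deviations by Arguin and Bailey \cite{AB}, and to mesoscopic intervals by Arguin and Hamdan \cite{AH}. The latter paper also includes a Gaussian factor in the tail for a restricted range of $y$, which we do not pursue. To our knowledge, all earlier proofs of the bound $ye^{-2y}$ go through this recursion.

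As in those works, we view sums over primes as a branching random walk \cite{ABH} and keep it below a barrier, following Bramson \cite{Bra}. Two obstacles stand in the way, and we remove each by a simple device.

The first obstacle is length. The main sum in the approximate functional equation has about $\sqrt T$ terms, so its square leaves no room for a polynomial that detects the barrier. We cut the sum into bands on which $\log(\sqrt T/m)\asymp e^\ell$. A band leaves room for a polynomial of length $\exp(e^{\ell-1})$. Its modulus also varies only on the scale $e^{-\ell}$. So the bands that leave little room have few chances to be large, and their contributions form a geometric series. This replaces the twisted fourth moment.

The second obstacle is that only a few moments are available for the increments built from the largest primes, so that large values of these increments cannot be excluded. We do not try to exclude them. An increment that is too large is replaced by zero, and the walk goes on. This is allowed because we never need the walk to approximate $\log|\zeta|$: it serves only as a weight in the Cauchy-Schwarz inequality. The whole barrier event then has a single polynomial majorant, and one estimate (Lemma \ref{le:master}) does all the work. This replaces the lower barrier, the mollifiers and the recursion.

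Several other ingredients are borrowed. Harper \cite{Har} already shortened the approximate functional equation, by a single cut, in order to take a fourth moment and pass to a random Euler product. Rounding $h$ to a grid adapted to each range of primes is from \cite{HarLow,Har}. Majorizing the increments one at a time by Taylor polynomials of band-limited functions, with summable errors, is from \cite{ABR1}; see also Hagen and Heap \cite{HH} for a recent variant. Bounding an intermediate moment by two even ones, weighted by exponentials of prime sums, follows \cite{RS,HRS}.

Section \ref{sec:reductions} introduces the bands. Section \ref{sec:scheme} defines the barrier and deduces the theorem from two propositions. Both are derived in Section \ref{sec:master} from Lemma \ref{le:master}, which is proved in Section \ref{sec:decoupling}. The appendices contain a computation with random Euler products and a ballot theorem, with full proofs.

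\medskip
\noindent{\bf Notations.}
The constants implied by $\ll$, $\asymp$ and $\OO$ are absolute, and so is $C$, whose value may change from line to line. The letter $p$ denotes a prime. We will use the Fej\'er kernel
$$
K(t)=\frac{1-\cos t}{\pi t^2}=\frac1{2\pi}\int_{-1}^1(1-|\theta|)e^{\ii\theta t}\,\dd\theta .
$$
It is a probability density whose characteristic function vanishes for $|\theta|\geq1$. Moreover $K\gg1$ on $[0,2]$, all derivatives of $K$ are bounded by $1$, and $\int_{|t|>x}K(t)\,\dd t\leq 2/x$ for $x>0$.

\section{Initial Reductions}\label{sec:reductions}

If $T$ is bounded, the set in Theorem \ref{thm:main} is empty for large $y$ and there is nothing to prove. So we take $T$ large and fix $y\geq1$. Let $\tau$ be uniform on $[T,2T]$, and put
$$
n=\lceil\log\log T\rceil,\qquad X=\sqrt T,\qquad V=e^y\frac{\log T}{(\log\log T)^{3/4}}\asymp \frac{e^{y+n}}{n^{3/4}}.
$$
Fix a smooth function $w\geq0$ on $\R$, supported in $[1/e,e]$, with $\sum_{\ell\in\mathbb Z}w(e^{-\ell}x)=1$ for $x>0$. For integers $n/2\leq\ell\leq n$, define the bands
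$$
D_\ell(h)=\sum_{m\geq1}w\big(e^{-\ell}\log(X/m)\big)\,m^{-1/2-\ii\tau-\ii h},
$$
and define $\widetilde D_\ell(h)$ in the same way with $xw(x)$ in place of $w(x)$. Both sums are supported on
\begin{equation}\label{eq:length}
m\leq X\exp(-e^{\ell-1}).
\end{equation}

Maxima will be handled by the Sobolev-Gallagher inequality. If $g$ is continuously differentiable on $[-1,1]$, $r\in\{2,3\}$ and $L\geq1$, then
\begin{equation}\label{eq:sobolev}
\max_{|h|\leq1}|g(h)|^r\leq\int_{-1}^1\big(|g|^r+r|g|^{r-1}|g'|\big)\ll L\int_{-1}^1\big(|g|^r+|g'/L|^r\big).
\end{equation}

\begin{lemma}\label{le:bands}
We have
$$
\PP\Big(\max_{|h|\leq1}|\zeta(\tfrac12+\ii\tau+\ii h)|>V\Big)\leq\PP\Big(\sum_{n/2\leq\ell\leq n}\max_{|h|\leq1}|D_\ell(h)|>\frac V5\Big)+\OO(e^{-2y}).
$$
\end{lemma}

\begin{proof}
The approximate functional equation \cite[Theorem 4.15]{Tit} states that for large $t$,
$$
\zeta(\tfrac12+\ii t)=\sum_{m\leq\sqrt{t/2\pi}}m^{-1/2-\ii t}+\chi(\tfrac12+\ii t)\sum_{m\leq\sqrt{t/2\pi}}m^{-1/2+\ii t}+\OO(t^{-1/4}),
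$$
where $|\chi(\frac12+\ii t)|=1$. We take $t=\tau+h$ and replace the cutoff by $\sqrt{\tau/2\pi}$, which changes each sum by at most one term. This cutoff lies in $[X/e,X)$, so by \eqref{eq:length} it does not affect the bands. Also $w(e^{-\ell}\log(X/m))=0$ for $\ell>n$. Hence, for $|h|\leq1$,
$$
|\zeta(\tfrac12+\ii\tau+\ii h)|\leq2\sum_{n/2\leq\ell\leq n}|D_\ell(h)|+2|\mathcal E(h)|+\OO(1),\qquad
\mathcal E(h)=\sum_{m\leq\sqrt{\tau/2\pi}}\frac{a_m}{m^{1/2+\ii\tau+\ii h}},
$$
where $a_m=\sum_{\ell<n/2}w(e^{-\ell}\log(X/m))$. These coefficients lie in $[0,1]$ and vanish unless $0<\log(X/m)\leq e^{n/2+1}$, so that $\sum a_m^2/m\ll e^{n/2}$.

Now expand $\E[|\mathcal E(h)|^2]$. Two distinct integers $m,m'<X$ are both present for $\tau$ in an interval, and $|\log(m/m')|\geq1/X$. The off-diagonal terms therefore contribute at most $\frac{2X}{T}(\sum_{m<X}m^{-1/2})^2\leq 8$, and $\E[|\mathcal E(h)|^2]\ll e^{n/2}$. The same bound holds for $e^{-n}\mathcal E'(h)$, whose coefficients are smaller. By \eqref{eq:sobolev} with $r=2$ and $L=e^n$,
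$$
\PP\Big(\max_{|h|\leq1}|\mathcal E(h)|>\frac V5\Big)\ll V^{-2}e^{3n/2}\ll e^{-2y}.
$$
Since $V$ is large, the lemma follows.
\end{proof}

\section{Barrier Scheme}\label{sec:scheme}

\subsection{Notations}
Split the primes into the blocks $\mathcal P_1=\{p:\log p\leq e\}$ and $\mathcal P_j=\{p:e^{j-1}<\log p\leq e^j\}$ for $j\geq2$. For $0\leq j\leq n$ put
$$
\rho_j=1+\min(j,n-j),\qquad R_j=2\sqrt{\rho_j},\qquad N_j=e^j\rho_j^2 .
$$
Given $h\in[-1,1]$, let $h_j=\lfloor N_jh\rfloor/N_j$. Our walk is
$$
S_k(h)=\sum_{j=1}^kY_j(h_j)\,\1\big(|Y_j(h_j)|\leq R_j\big),\qquad\text{where}\quad Y_j(h)=\re\sum_{p\in\mathcal P_j}p^{-1/2-\ii\tau-\ii h}.
$$
The barrier is
$$
U_k=y+k+\psi_k,\qquad\psi_k=2\log\rho_k-\tfrac34\log(k+1).
$$
Note that $\rho_i\leq(1+|i-j|)\rho_j$, and likewise $i+1\leq(1+|i-j|)(j+1)$. Hence
\begin{equation}\label{eq:psi}
\psi_0=0,\qquad|\psi_i-\psi_j|\leq3\log(1+|i-j|).
\end{equation}
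In the study of the band $D_\ell$, the walk is followed up to time
$$
k_\ell=\big\lfloor n-\tfrac32(n-\ell)\big\rfloor-C_0 ,
$$
where the absolute constant $C_0\in\mathbb N$ is fixed in \eqref{eq:budget}. For large $T$ and $n/2\leq\ell\leq n$ we have $n/5\leq k_\ell\leq\ell$. Finally, define the random sets $B_k$ and the good event $G$ by
\begin{align*}
B_k&=\{h\in[-1,1]:S_j(h)\leq U_j\text{ for all }1\leq j<k\},\\
G&=\{S_k(h)\leq U_k\text{ for all }|h|\leq1\text{ and }1\leq k\leq k_n\}.
\end{align*}

\subsection{Main steps}
The first proposition says that the barrier is rarely crossed.

\begin{prop}\label{prop:barrier}
We have $\PP(G^{\rm c})\ll ye^{-2y}$.
\end{prop}

The second says that on the good event the bands are small, and decay geometrically.

\begin{prop}\label{prop:third}
For $n/2\leq\ell\leq n$, we have
$$
\E\Big[\1_G\max_{|h|\leq1}|D_\ell(h)|^3\Big]\ll V^3\,ye^{-2y}\,e^{-(n-\ell)/5}.
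$$
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Sigma=\sum_{n/2\leq\ell\leq n}\max_{|h|\leq1}|D_\ell(h)|$. Proposition \ref{prop:third} and Minkowski's inequality give $\E[\1_G\Sigma^3]\ll V^3ye^{-2y}$. With Proposition \ref{prop:barrier}, we get
$$
\PP(\Sigma>V/5)\leq\PP(G^{\rm c})+(5/V)^3\,\E[\1_G\Sigma^3]\ll ye^{-2y}.
$$
The theorem now follows from Lemma \ref{le:bands}.
\end{proof}

\section{Barrier Crossing and Third Moment}\label{sec:master}

Both propositions come from the next lemma, whose proof occupies Section \ref{sec:decoupling}.

\begin{lemma}\label{le:master}
Let $n/2\leq\ell\leq n$, $D\in\{D_\ell,\widetilde D_\ell\}$ and $1\leq k\leq k_\ell$. For $q\in\{0,1,2\}$ and $|h|\leq1$,
$$
\E\Big[|D(h)|^{2q}\,e^{(3-2q)S_k(h)}\,\1(h\in B_k)\Big]\ll e^{q^2(n-k)}\,e^{3U_k}\,\frac{ye^{-2y}}{e^k\rho_k^4},
$$
with the convention $|D(h)|^0=1$.
\end{lemma}

Informally, $e^{q^2(n-k)}$ is the $2q$-th moment of the Euler product over the primes that the walk does not see. The last fraction is the probability that a Gaussian walk stays below the barrier and ends close to it.

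\begin{proof}[Proof of Proposition \ref{prop:barrier}]
If $G$ fails, consider a first crossing: there are $k\leq k_n$ and $h\in B_k$ with $S_k(h)>U_k$. For fixed $k$ and $h$, this has probability $\ll ye^{-2y}e^{-k}\rho_k^{-4}$, by Markov's inequality and Lemma \ref{le:master} with $q=0$ and $\ell=n$. The event depends on $h$ only through $(h_1,\dots,h_k)$. This vector is a step function of $h\in[-1,1]$ with at most $\sum_{j\leq k}(2N_j+1)\ll e^k\rho_k^2$ jumps. A union bound gives
$$
\PP(G^{\rm c})\ll ye^{-2y}\sum_{k\leq n}\rho_k^{-2}\ll ye^{-2y}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:third}]
Let $k=k_\ell$. Since $k\geq n/5$, we have $e^{U_k}\ll Ve^{-(n-k)}\rho_k^2$. For $D\in\{D_\ell,\widetilde D_\ell\}$, write $|D|^3=|D|e^{S_k/2}\cdot|D|^2e^{-S_k/2}$. The Cauchy-Schwarz inequality and the cases $q=1,2$ of Lemma \ref{le:master} give
$$
\E\big[|D(h)|^3\,\1(h\in B_k)\big]\ll e^{5(n-k)/2}\,e^{3U_k}\,\frac{ye^{-2y}}{e^k\rho_k^4}\ll V^3\,ye^{-2y}\,\rho_k^2\,e^{-k-(n-k)/2}.
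$$
Apply \eqref{eq:sobolev} with $r=3$ and $L=e^\ell$ to $g(h)=X^{\ii h}D_\ell(h)$, for which $|g'/L|=|\widetilde D_\ell|$. On $G$ we have $B_k=[-1,1]$, so
$$
\E\Big[\1_G\max_{|h|\leq1}|D_\ell(h)|^3\Big]\ll V^3\,ye^{-2y}\,\rho_k^2\,e^{(n-k)/2-(n-\ell)}.
$$
As $n-k=\frac32(n-\ell)+\OO(1)$, the last two factors are $\ll(1+n-\ell)^2e^{-(n-\ell)/4}\ll e^{-(n-\ell)/5}$.
\end{proof}

\section{Decoupling}\label{sec:decoupling}

\subsection{Approximation by polynomials}
We need a substitute for the Dirac mass at a truncated increment which is positive and depends polynomially on the increment.

\begin{lemma}\label{le:kernel}
Let $R\geq2$ and $\delta=R^{-4}$, and write $x^*=x\1(|x|\leq R)$. There are finite positive measures $Q(x,\dd u)$ on $[-R-1,R+1]$, indexed by $x\in\R$, with the following properties.
\begin{enumerate}
\item $Q(x,\cdot)$ is a polynomial in $x$ of degree $d\ll e^{13R}$, whose coefficients are finite signed measures.
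\item $Q(x,[x^*-\delta,x^*+\delta])\geq1-\delta$ for all $x$.
\item For all real $x$ and complex $|z|\leq4$,
$$
\int e^{zu}\,Q(x,\dd u)=e^{zx}+\OO\big(\delta\exp(|x|^{3/2})\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A=2\delta^{-2}e^{4(R+1)}$, and let $d$ be the least even integer with $d\geq(15A)^3$. The density $K_A(t)=AK(At)$ satisfies $|K_A^{(d)}|\leq A^{d+1}$ and
\begin{equation}\label{eq:tail}
\int_{|t|>\delta}K_A(t)\,\dd t\leq\frac2{A\delta}=\delta e^{-4(R+1)}.
\end{equation}
Let $P(t)$ be the Taylor polynomial of $K_A$ at $0$ of order $d-1$, plus $A^{d+1}t^d/d!$. Then
\begin{equation}\label{eq:taylor}
0\leq P(t)-K_A(t)\leq2A^{d+1}t^d/d!\qquad(t\in\R).
\end{equation}
With $J=[-R-1,R+1]$, define
$$
Q(x,\dd u)=P(u-x)\1(u\in J)\,\dd u+(x/R)^4\,{\rm Dirac}_0(\dd u).
$$
This measure is positive, and (1) is clear. Property (2) follows from \eqref{eq:tail} and \eqref{eq:taylor} if $|x|\leq R$, and from the atom at $0$ if $|x|>R$.

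We turn to (3). The atom contributes $\delta x^4$, which is acceptable. By \eqref{eq:taylor}, replacing $P$ by $K_A$ costs at most $A^{d+2}(|x|+R+1)^d/d!$. Considering separately $|x|\leq d^{2/3}$ and $|x|>d^{2/3}$, we see that $(|x|+R+1)^d\leq(2d^{2/3})^d\exp(|x|^{3/2})$. Since $d!\geq(d/e)^d$, the cost is at most
$$
A^2\big(2eAd^{-1/3}\big)^d\exp(|x|^{3/2})\leq A^2e^{-d}\exp(|x|^{3/2})\leq\delta\exp(|x|^{3/2}).
$$
We are left with $\int_Je^{zu}K_A(u-x)\,\dd u$. By \eqref{eq:tail}, the range $|u-x|>\delta$ contributes at most $\delta$. If $|x|\leq R$, the remaining range gives $e^{zx}(1+\OO(\delta))$. If $|x|>R$, then both its contribution and $e^{zx}$ are $\ll e^{4|x|}\leq\delta x^4e^{4|x|}$. This proves (3).
\end{proof}

Write $Q_j$, $\delta_j$ and $d_j$ for the objects given by Lemma \ref{le:kernel} with $R=R_j$. Then $\delta_j=\rho_j^{-2}/16$, so $\sum_{j\leq n}\delta_j\leq\frac12$. Also $d_j\ll\exp(26\sqrt{\rho_j})\ll e^{(n-j)/3}$, so that
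$$
\sum_{j\leq k_\ell}d_je^j\ll e^{n/3+2k_\ell/3}\leq e^{\ell-2C_0/3}.
$$
We now fix $C_0$ large enough to have
\begin{equation}\label{eq:budget}
\sum_{j\leq k_\ell}d_je^j\leq e^{\ell-1}\qquad(n/2\leq\ell\leq n).
\end{equation}

\subsection{The random model}
Let $Z=(Z_p)$, for $p\in\mathcal P_1\cup\dots\cup\mathcal P_n$, be independent and uniform on the unit circle. Extend $m\mapsto Z_m$ completely multiplicatively to the integers composed of these primes, which include all $m\leq T$. Set
\begin{equation}\label{eq:model}
\mathcal Y_j(h)=\re\sum_{p\in\mathcal P_j}Z_p\,p^{-1/2-\ii h},\qquad F_j(h)=\prod_{p\in\mathcal P_j}\big(1-Z_p\,p^{-1/2-\ii h}\big)^{-1}.
\end{equation}
The following form of the mean value theorem has no error term.

\begin{lemma}\label{le:transfer}
Suppose that $\Psi(Z)=\sum_{m,m'\leq T}c_{m,m'}Z_m\overline{Z_{m'}}$ is nonnegative for all values of the $Z_p$ on the unit circle. Then $\E[\Psi((p^{-\ii\tau})_p)]\ll\E[\Psi(Z)]$.
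\end{lemma}

\begin{proof}
By positivity, the left side is $\ll\int_\R\Psi((p^{-\ii Tt})_p)K(t)\,\dd t$. Distinct $m,m'\leq T$ satisfy $T|\log(m/m')|\geq1$, so the integral equals $\sum_mc_{m,m}=\E[\Psi(Z)]$.
\end{proof}

\subsection{Proof of Lemma \ref{le:master}}
Fix $\ell,D,k,q,h$ as in the statement, and call the expectation $I$. There are three steps.

\smallskip
\noindent{\it Step 1: passage to the random model.}
For $u,x\in\R^k$ define
\begin{align*}
\Phi(u)&=e^{(3-2q)(u_1+\dots+u_k)}\,\1\big(u_1+\dots+u_j\leq U_j+1\text{ for all }1\leq j<k\big),\\
M(x)&=\int\Phi(u)\prod_{j=1}^kQ_j(x_j,\dd u_j).
\end{align*}
Then $M$ is a nonnegative polynomial, of degree at most $d_j$ in $x_j$. Take $x_j=Y_j(h_j)$, and restrict each $u_j$ to within $\delta_j$ of $x_j\1(|x_j|\leq R_j)$. The partial sums of $u$ are then within $\frac12$ of the $S_j(h)$. So Lemma \ref{le:kernel}(2) and $\prod_j(1-\delta_j)\geq\frac12$ give the pointwise bound
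$$
e^{(3-2q)S_k(h)}\,\1(h\in B_k)\ll M\big(Y_1(h_1),\dots,Y_k(h_k)\big).
$$
Let $\mathcal D$ be the sum $D(h)$ with $m^{-\ii\tau}$ replaced by $Z_m$, and let $\mathcal M=M(\mathcal Y_1(h_1),\dots,\mathcal Y_k(h_k))$. By \eqref{eq:length} and \eqref{eq:budget}, the nonnegative function $|\mathcal D|^{2q}\mathcal M$ is a linear combination of the $Z_m\overline{Z_{m'}}$ with
$$
m,m'\leq\big(X\exp(-e^{\ell-1})\big)^q\exp(e^{\ell-1})\leq T .
$$
(For $q=0$, recall that $e^{n-1}\leq\log T$.) Lemma \ref{le:transfer} gives $I\ll\E[|\mathcal D|^{2q}\mathcal M]$.

\smallskip
\noindent{\it Step 2: factorization.}
Write the weight defining $D$, which is $w(x)$ or $xw(x)$, as $\int\phi(v)e^{\ii vx}\,\dd v$ with $\phi$ a Schwartz function. A finite Euler product expands into an absolutely convergent series, so
$$
\mathcal D=\int\phi(v)\,X^{\ii e^{-\ell}v}\prod_{j=1}^nF_j(h+e^{-\ell}v)\,\dd v .
$$
By Jensen's inequality,
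\begin{equation}\label{eq:Iv}
I\ll\int|\phi(v)|\,I(v)\,\dd v,\qquad I(v)=\E\Big[\mathcal M\prod_{j=1}^n|F_j(h+e^{-\ell}v)|^{2q}\Big].
\end{equation}
Fix $v$ and put $h'=h+e^{-\ell}v$. The blocks are independent. By Lemma \ref{le:euler} in Appendix \ref{sec:primes}, each block $j>k$ contributes a factor $e^{q^2}+\OO(e^{-j})$. Hence
\begin{equation}\label{eq:factor}
I(v)\ll e^{q^2(n-k)}\int\Phi(u)\prod_{j=1}^k\mu_j(\dd u_j),\qquad\mu_j(\dd u)=\E\big[|F_j(h')|^{2q}\,Q_j(\mathcal Y_j(h_j),\dd u)\big].
\end{equation}
Lemma \ref{le:kernel}(3), the Cauchy-Schwarz inequality and Lemma \ref{le:euler} show that for $|z|\leq4$,
\begin{equation}\label{eq:mu}
\begin{aligned}
\int e^{zu}\mu_j(\dd u)&=\E\big[|F_j(h')|^{2q}e^{z\mathcal Y_j(h_j)}\big]+\OO(\delta_j)\\
&=e^{(z+2q)^2/4}+\OO\big(\rho_j^{-2}+\min(1,e^{j-\ell}|v|)\big).
\end{aligned}
\end{equation}
Here we used $e^j|h-h_j|\leq\rho_j^{-2}$ and $e^{-j}\ll\rho_j^{-2}$. Since $k\leq\ell$, the errors in \eqref{eq:mu} add up to $\OO(\log(2+|v|))$ over $j\leq k$.

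\smallskip
\noindent{\it Step 3: the ballot theorem.}
Let $\nu_j$ be the image of $e^{(2-2q)u-1}\mu_j(\dd u)$ under $u\mapsto u-1$. By \eqref{eq:mu}, for $|z|\leq2$,
$$
\int e^{zu}\nu_j(\dd u)=e^{-z-1}\int e^{(z+2-2q)u}\mu_j(\dd u)=e^{z^2/4}(1+\OO(\varepsilon_j)),
$$
where $\sum_{j\leq k}\varepsilon_j\ll\log(2+|v|)$. Write $\nu=\nu_1\otimes\dots\otimes\nu_k$, and $W_j$ for the sum of the first $j$ coordinates. After this change of variables, the integral in \eqref{eq:factor} becomes
$$
e^{2k}\int e^{W_k}\,\1\big(W_j\leq y+1+\psi_j\text{ for all }1\leq j<k\big)\,\dd\nu .
$$
By \eqref{eq:psi} and Proposition \ref{prop:ballot} in Appendix \ref{sec:ballot} with $a=y+1$, this is
$$
\ll(2+|v|)^C\,e^{2k+y+\psi_k}\,\frac{y}{(k+1)^{3/2}}=(2+|v|)^C\,e^{3U_k}\,\frac{ye^{-2y}}{e^k\rho_k^4},
$$
because $e^{2\psi_k}=\rho_k^4(k+1)^{-3/2}$. Insert this in \eqref{eq:factor} and \eqref{eq:Iv}. The integral over $v$ converges as $\phi$ decays rapidly, and the lemma follows.\qed

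\appendix

\section{Sums over Primes}\label{sec:primes}

Mertens' theorem \cite[Theorem 2.7]{MV} states that $\sum_{p\leq x}1/p=\log\log x+c+\OO(1/\log x)$ for $x\geq2$, with $c$ a constant. Thus
\begin{equation}\label{eq:mertens}
\sum_{p\in\mathcal P_j}\frac1p=1+\OO(e^{-j}),\qquad\text{and trivially}\qquad\sum_{p\in\mathcal P_j}p^{-3/2}\ll e^{-j}.
\end{equation}

\begin{lemma}\label{le:euler}
Let $\mathcal Y_j$ and $F_j$ be as in \eqref{eq:model}. For real $h',h''$, $0\leq\beta\leq8$ and complex $|z|\leq4$,
$$
\E\big[|F_j(h')|^\beta e^{z\mathcal Y_j(h'')}\big]=e^{(z+\beta)^2/4}+\OO\big(e^{-j}+\min(1,e^j|h'-h''|)\big).
$$
Moreover, $\E[\exp(2|\mathcal Y_j(h'')|^{3/2})]\ll1$.
\end{lemma}

\begin{proof}
The first expectation factors over $p\in\mathcal P_j$. Write $Z_pp^{-\ii h'}=e^{\ii\theta}$, with $\theta$ uniform, and $\alpha=(h'-h'')\log p$. The factor at $p$ is
\begin{multline*}
\E\exp\Big(\frac{\beta\cos\theta+z\cos(\theta+\alpha)}{\sqrt p}+\frac{\beta\cos2\theta}{2p}+\OO(p^{-3/2})\Big)\\
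=\exp\Big(\frac{\beta^2+z^2+2\beta z\cos\alpha}{4p}\Big)\big(1+\OO(p^{-3/2})\big).
\end{multline*}
Since $|1-\cos\alpha|\leq\min(2,e^j|h'-h''|)$, the first claim follows from \eqref{eq:mertens}. The summands of $\mathcal Y_j(h'')$ are independent, symmetric and bounded by $p^{-1/2}$. So for real $\lambda$ we have $\E[e^{\lambda\mathcal Y_j(h'')}]\leq\prod_{p\in\mathcal P_j}\cosh(\lambda/\sqrt p)\leq e^{C\lambda^2}$. This gives a uniform Gaussian tail, and the second claim.
\end{proof}

\section{A Ballot Theorem}\label{sec:ballot}

Let $\nu_1,\dots,\nu_k$ be positive measures on $\R$, not necessarily of mass one. Assume that for complex $|z|\leq2$ their Laplace transforms converge absolutely and satisfy
\begin{equation}\label{eq:hyp}
\int e^{zu}\nu_j(\dd u)=e^{z^2/4}(1+\eta_j(z)),\qquad|\eta_j(z)|\leq\varepsilon_j .
\end{equation}
Put $\Delta=\sum_j\varepsilon_j$ and $W_j=u_1+\dots+u_j$. We write $\nu$ for the product of the $\nu_j$ over the coordinates under consideration. Note that \eqref{eq:hyp} is preserved by the reflection $u\mapsto-u$.

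\begin{prop}\label{prop:ballot}
Suppose that $\psi_0,\dots,\psi_k$ satisfy \eqref{eq:psi}. For $a\geq1$,
$$
\int e^{W_k-a-\psi_k}\,\1\big(W_j\leq a+\psi_j\text{ for all }1\leq j<k\big)\,\dd\nu\ll e^{C\Delta}\frac a{(k+1)^{3/2}}.
$$
\end{prop}

The proof uses the familiar division of the walk into three parts (compare \cite{AddRee}). The two outer parts are controlled by the next lemma, which we prove with an explicit approximate martingale. For related martingale arguments with moving boundaries, see \cite{DSW}.

\begin{lemma}\label{le:onesided}
For $a\geq1$ and $1\leq m\leq k$,
$$
\nu\big(W_j\leq a+3\log(1+j)\text{ for all }1\leq j\leq m\big)\ll e^{C\Delta}\frac a{\sqrt m}.
$$
\end{lemma}

\begin{proof}
Let $\sigma$ be the measure $s^{-3/2}\dd s$ on $(0,1]$ plus an atom of mass $\sqrt m$ at $s=1/\sqrt m$. Thus $\int s\,\dd\sigma=3$. For integers $j\geq0$ and a large absolute constant $\kappa$, define the decreasing functions
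$$
H_j(x)=\kappa+\int\big(1-e^{sx-s^2j/4}\big)\,\sigma(\dd s).
$$

We first bound $H_j$ from below. Put $\lambda_j=8\log(1+j)$. Since $s\lambda_j-s^2j/4\leq\lambda_j^2/j$ for $j\geq1$, and $\lambda_0=0$, we have
\begin{equation}\label{eq:bounded}
e^{sx-s^2j/4}\ll1\qquad(x\leq\lambda_j,\ 0\leq s\leq1).
\end{equation}
In particular $e^{s\lambda_j-s^2j/4}-e^{-s^2j/4}\ll s\lambda_j$. Also $\int_0^1(1-e^{-s^2j/4})s^{-3/2}\dd s\gg j^{1/4}$, by scaling. As $j^{1/4}$ grows faster than $\lambda_j$, we can fix $\kappa$ so that
\begin{equation}\label{eq:Hlower}
H_j(x)\geq1+\sqrt m\,\big(1-e^{-j/(4m)}\big)\qquad(x\leq\lambda_j).
\end{equation}
For $x>\lambda_j$, the inequality $e^{sx}-1\leq se^x$ gives $H_j(x)\geq-3e^x$. So the negative part of $H_j$ satisfies
\begin{equation}\label{eq:Hneg}
H_j^-(x)\leq3(1+j)^{-8}e^{2x}\qquad(x\in\R).
\end{equation}

Now let $j\geq1$ and $x\leq3\log j$, so that $x\leq\lambda_{j-1}$ and $H_{j-1}(x)\geq1$. By \eqref{eq:hyp},
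$$
\int H_j(x+u)\,\nu_j(\dd u)=(1+\eta_j(0))H_{j-1}(x)+\int e^{sx-s^2(j-1)/4}\big(\eta_j(0)-\eta_j(s)\big)\,\sigma(\dd s).
$$
The Schwarz lemma gives $|\eta_j(s)-\eta_j(0)|\leq\varepsilon_js$, so the last integral is $\OO(\varepsilon_j)$ by \eqref{eq:bounded}. By \eqref{eq:Hneg} and \eqref{eq:hyp} at $z=2$, we also have $\int H_j^-(x+u)\,\nu_j(\dd u)\ll j^{-2}+\varepsilon_j$. Therefore the positive part satisfies
\begin{equation}\label{eq:super}
\int H_j^+(x+u)\,\nu_j(\dd u)\leq\big(1+C\varepsilon_j+Cj^{-2}\big)H_{j-1}(x).
\end{equation}

Let $E_j$ be the set where $W_i-a\leq3\log(1+i)$ for all $1\leq i\leq j$. Applying \eqref{eq:super} with $x=W_{j-1}-a$ on $E_{j-1}$, for $j=m,\dots,1$ in turn, we find
$$
\int_{E_m}H_m(W_m-a)\,\dd\nu\ll e^{C\Delta}H_0(-a)\leq e^{C\Delta}(\kappa+3a).
$$
By \eqref{eq:Hlower}, the integrand is $\gg\sqrt m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ballot}]
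The last coordinate is unconstrained. Integrating it out costs a factor $\ll1+\varepsilon_k$, since $|\psi_k-\psi_{k-1}|\ll1$. After renaming $k-1$ as $k$, it suffices to prove the bound for $k\geq0$ with the constraint imposed for all $j\leq k$. The integrand is then at most $1$ and the total mass is at most $e^\Delta$, so we may assume $k\geq3$. Let $m=\lfloor k/3\rfloor$.

For an integer $b\geq1$, consider the part of the domain where $a+\psi_k-W_k\in[b-1,b)$. There the integrand is at most $e^{1-b}$, and \eqref{eq:psi} gives
$$
W_j\leq a+3\log(1+j),\qquad W_{k-j}-W_k\leq b+3\log(1+j)\qquad(1\leq j\leq m).
$$
The first family of conditions involves only the first $m$ coordinates, and the second only the last $m$. We apply Lemma \ref{le:onesided} to the former, and to the latter after reversal and reflection. The admissible values of these $2m$ coordinates have measure $\ll e^{C\Delta}ab/m$.

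Once they are fixed, the sum $W'=W_{k-m}-W_m$ of the middle coordinates must lie in some interval $[x,x+1]$. The measure of this event is
$$
\ll\int K(W'-x)\,\dd\nu\ll\int_{-1}^1\prod_{m<j\leq k-m}e^{-\theta^2/4}\,|1+\eta_j(\ii\theta)|\,\dd\theta\ll\frac{e^\Delta}{\sqrt k}.
$$
The total is $\ll e^{C\Delta}ak^{-3/2}\sum_{b\geq1}be^{-b}$, as required.
\end{proof}

\end{document}
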